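\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Can-order policies for L\'evy demand]{Can-order policies for L\'evy demand with Poissonian discount opportunities: optimality and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

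\begin{abstract}
Zheng \cite{Zheng} proved that a can-order policy is optimal for an inventory that can be replenished at any time and, at a reduced fixed cost, at the arrival times of a Poisson process. In his model, demand arrives one unit at a time. We determine the L\'evy demand processes, compound Poisson ones included, for which the conclusion remains true. A can-order policy is optimal in every discounted problem with convex inventory cost if and only if the demand jumps have a nonincreasing density (or mass function). The drift, the Gaussian part and the jumps due to returns are unrestricted, and the discount may also apply to the unit price. The same condition gives optimality for the long-run average cost. An example with batches of sizes one and two shows that, without it, every can-order policy can be strictly suboptimal for that criterion too.

\noindent AMS 2020 Subject Classifications: 90B05, 60G51, 93E20
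\end{abstract}
\maketitle

\section{Introduction}

In stochastic inventory control, one looks for the replenishment policy that minimizes the sum of holding, shortage and ordering costs. When every order carries the same fixed cost, the answer is typically an $(s,S)$ policy, whatever the law of the demand. This was shown by Scarf \cite{Scarf} in discrete time; see \cite{BLS,Yam} for jump diffusions and spectrally one-sided L\'evy processes.

This paper concerns the model with \emph{discount opportunities}. A regular order can be placed at any time, and a cheaper order can be placed at the arrival times of an independent Poisson process. The model describes random deals offered by a supplier \cite{HK,Moin}. It is also the standard single-item subproblem of joint replenishment, where the opportunities stand for orders triggered by other items \cite{Silver,FGT}.

The natural candidate is the \emph{can-order policy} of Balintfy \cite{Bal}. A regular order raises the inventory to $S$ whenever it is at or below $s$, and an opportunity is used to raise it to $D$ if it is then at or below $d$. For $S=D$ this is usually called an $(s,c,S)$ policy. It need not be optimal in the multi-item problem \cite{Ignall}. In the single-item problem, Zheng \cite{Zheng} proved its optimality for unit Poisson demand and quasi-convex inventory costs. For the same demand with a discounted unit price, see Feng and Sun \cite{FS}; for capacitated opportunities, see De Moor et al.\ \cite{DBCG}. P\'erez et al.\ \cite{PYZ} solved the problem for spectrally positive L\'evy demand, but without fixed costs. For compound Poisson demand, the best can-order policy has been computed since Federgruen et al.\ \cite{FGT}. As far as we know, it has remained open whether that policy is optimal among all policies.

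We answer this question for general L\'evy demand. The deciding property is that \emph{the demand jumps have a nonincreasing density}, which we call condition $(\mathbf M)$. The argument has four parts.
\begin{enumerate}
\item We first treat a lattice model. Under $(\mathbf M)$, we show that the marginal cost of inventory, once positive, never decreases again. This identifies the four levels.
\item We express the variational inequalities as martingale properties, which need no smoothness and are stable under limits. Refining the lattice gives discounted optimality (Theorem \ref{thm_disc}). Letting the discount rate vanish gives average optimality (Theorem \ref{thm_avg}).
\item We find the exact condition under which regular orders are never used (Proposition \ref{prop_pure}).
\item We prove the converse (Theorem \ref{thm_nec}). If $(\mathbf M)$ fails, there is a discounted problem with linear holding and shortage costs in which no can-order policy is optimal. With quasi-convex costs, as in \cite{Zheng}, this happens as soon as any batch larger than one unit is possible. For the average cost we do not prove a full converse, but we give an explicit counterexample.
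\end{enumerate}

The difficulty comes from the presence of two fixed costs $k<K$. Scarf's $K$-convexity still applies and gives the form of the regular orders. However, it permits oscillations of the value function of size less than $K$, and these decide whether an order costing $k$ should be placed. We exclude them by a two-point maximum principle, a device familiar from convexity proofs for elliptic equations \cite{Kor}, combined with Khinchine's representation of a nonincreasing density as a mixture of uniform ones. In the model with one fixed cost, shape conditions on the demand have been used to obtain unimodality of the cost of $(s,S)$ policies; see Sahin \cite{Sahin}.

Sections \ref{sec_problem} and \ref{sec_policy} introduce the problem and the policies, and Section \ref{sec_ver} contains the verification lemma. Section \ref{sec_lattice} analyzes the lattice model. The levels are selected in Section \ref{sec_select} and shown to be optimal in Section \ref{sec_opt}. Sections \ref{sec_nec} and \ref{sec_example} give the converse and the example. Three technical proofs are in the appendix.

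We write $x^\pm:=\max(\pm x,0)$ and, on $\Z$, $\Delta w(x):=w(x+1)-w(x)$. A function on a lattice is identified with its linear interpolation when needed. The letter $B$ denotes a finite constant that may change from line to line.

\section{Problem formulation}\label{sec_problem}

\subsection{L\'evy demand}
The state space $E$ is either $\R$ or $\Z$. The inventory level in the absence of orders is an $E$-valued L\'evy process $X=(X(t);t\ge0)$ with L\'evy measure $\Pi$. Its negative jumps are demands and its positive jumps are returns. Its law when $X(0)=x$ is $\p_x$, and $\E:=\E_0$. We always assume $\E|X(1)|<\infty$ and set $\mu:=\E X(1)$.

Let $E_+:=(0,\infty)$ if $E=\R$, and $E_+:=\{0,1,2,\dots\}$ if $E=\Z$. Our condition is
\[
(\mathbf M):\qquad \overline\Pi(y):=\Pi(-\infty,-y)\ \text{ is convex on } E_+ .
\]
For $E=\R$, it says that the sizes of the demand jumps have a nonincreasing L\'evy density. For $E=\Z$, it says that $\Pi\{-1\}\ge\Pi\{-2\}\ge\cdots$. It holds for Brownian, Poisson, gamma, inverse Gaussian and tempered stable demand, and for geometric, logarithmic or exponential batches.

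\subsection{Problem}
The opportunities $T_1<T_2<\cdots$ are the arrival times of a Poisson process $N$ with rate $r>0$, independent of $X$. Let $(\mathcal F(t))$ be the usual augmentation of the filtration of $(X,N)$. An order of size $\xi>0$ costs $K+C\xi$ if it is regular and $k+c\xi$ if it uses an opportunity, where
\[
0\le k<K,\qquad 0\le c\le C,\qquad \gamma:=C-c .
\]

A policy $\pi$ consists of stopping times $\tau_1\le\tau_2\le\cdots$ in $[0,\infty]$ tending to infinity, $\mathcal F(\tau_n)$-measurable regular order sizes $\xi_n>0$, and $\mathcal F(T_i)$-measurable discounted order sizes $\eta_i\ge0$. All sizes belong to $E$. If an opportunity coincides with a regular order, the opportunity is handled first. The cumulative order quantity, the inventory and the cumulative cost are
\begin{align*}
L^\pi(t)&:=\sum_{\tau_n\le t}\xi_n+\sum_{T_i\le t}\eta_i,\qquad Y^\pi(t):=X(t)+L^\pi(t),\\
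A^\pi(t)&:=\int_0^tf(Y^\pi(u))\diff u+\sum_{\tau_n\le t}(K+C\xi_n)+\sum_{T_i\le t}(k+c\eta_i)1_{\{\eta_i>0\}},
\end{align*}
where $f:E\to[0,\infty)$ is the rate of holding and shortage cost. For $q>0$, the discounted and the average cost are
\[
v_\pi(x):=\E_x\int_{[0,\infty)}e^{-qt}\diff A^\pi(t),\qquad J_\pi(x):=\limsup_{t\to\infty}\frac{\E_xA^\pi(t)}t .
\]
A policy is \emph{optimal} if it minimizes $v_\pi(x)$ for every $x\in E$, and \emph{average optimal} if it does so for $J_\pi(x)$. Except in Section \ref{sec_nec}, the discounted problem is studied under the following assumption.

\begin{assump}\label{ass}
The function $f$ is convex and $f(x)+qcx\to\infty$ as $|x|\to\infty$. For some $p\ge1$, we have $f(x)=O(|x|^p)$ and $\E|X(1)|^p<\infty$.
\end{assump}

\begin{remark}\rm
The price $c$ can be absorbed in the running cost. Put
\begin{equation}\label{def_F}
b:=\min_{x\in E}(f(x)+qcx),\qquad F(x):=f(x)+qcx-b\ge0 ,
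\end{equation}
and define $\tilde A^\pi$ and $\tilde v_\pi$ like $A^\pi$ and $v_\pi$, with $(f,C,c)$ replaced by $(F,\gamma,0)$. Since $\int_{[0,\infty)} e^{-qt}\diff L^\pi(t)=q\int_0^\infty e^{-qt}(Y^\pi(t)-X(t))\diff t$, we have
\begin{equation}\label{reduction}
v_\pi(x)=\tilde v_\pi(x)-cx+(b-c\mu)/q .
\end{equation}
\end{remark}

\section{Can-order policies}\label{sec_policy}

Let $\theta=(s,S,d,D)$, where $S,d,D\in E$, $s\in E\cup\{-\infty\}$ and
\[
s<S\le D,\qquad s\le d\le D .
\]
The \emph{can-order policy} $\pi_\theta$ places a regular order up to $S$ as soon as the inventory is in $(-\infty,s]$. At an opportunity, it orders up to $D$ if the inventory is at most $d$, and orders nothing otherwise.

This is a policy in the above sense. Indeed, the gaps between regular orders are bounded below by independent copies of the positive time that $X$ needs to fall by $S-s$. The case $S=D$ is the classical three-parameter policy. The case $s=-\infty$ is the \emph{pure discount policy}; then $S$ plays no role and we set $S=D$.

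\section{Sufficient conditions for optimality}\label{sec_ver}

In this section we allow $q\ge0$ and any continuous $F:E\to\R$ that is bounded below. For a continuous $w:E\to[0,\infty)$, define
\begin{gather*}
\varphi_w(x):=\Big(w(x)-k-\inf_{y\ge x}w(y)\Big)^+,\qquad H_w:=F-qw-r\varphi_w,\\
M(t):=w(X(t))+\int_0^tH_w(X(u))\diff u,\qquad \tau_s^-:=\inf\{t\ge0:X(t)\le s\}.
\end{gather*}
Thus $\varphi_w(x)$ is the saving made by the best use of an opportunity at level $x$.

We call $(w,\theta)$ a \emph{solution for} $(X,q,F)$ if $w+|F|=O(|x|^m)$ for some $m\ge1$ with $\E|X(1)|^m<\infty$, and the following conditions hold on $E$.
\begin{itemize}
\item[$\mathbf C_1$:] Under each $\p_x$, $M$ is a submartingale and $M(\cdot\wedge\tau_s^-)$ is a martingale.
\item[$\mathbf C_2$:] $w(x)\le K+\gamma(y-x)+w(y)$ for $x\le y$, with equality if $x\le s$ and $y=S$.
\item[$\mathbf C_3$:] $w$ is nonincreasing on $(-\infty,D]$, and nondecreasing and convex on $[D,\infty)$.
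\item[$\mathbf C_4$:] $w\ge k+w(D)$ on $(-\infty,d]$, and $w\le k+w(D)$ on $(d,D]$.
\end{itemize}
Conditions $\mathbf C_1$ and $\mathbf C_2$ are a martingale form, with fixed costs, of the variational inequalities used for combined continuous and Poissonian control in \cite{ATW} and \cite[Lemma 4.1]{PY}.

\begin{lemma}[Verification lemma]\label{lem_ver}
Let $(w,\theta)$ be a solution for $(X,q,F)$.
\begin{enumerate}
\item If $q>0$ and $F$ is given by \eqref{def_F}, then $w=\tilde v_{\pi_\theta}=\inf_\pi\tilde v_\pi$.
\item If $q=0$, then $\E_x\tilde A^{\pi_\theta}(t)\le w(x)$ for all $x\in E$ and $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
Z(t):=\int_0^{t\wedge T_1}e^{-qu}F(X(u))\diff u+e^{-q(t\wedge T_1)}\big[w(X(t\wedge T_1))-\varphi_w(X(T_1))1_{\{T_1\le t\}}\big].
\]
Almost surely $X$ is continuous at $T_1$, so integration by parts gives
\[
Z(t)=w(x)+\int_{(0,t\wedge T_1]}e^{-qu}\diff M(u)-\int_{(0,t\wedge T_1]}e^{-qu}\varphi_w(X(u-))(\diff N(u)-r\diff u).
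\]
The growth condition makes $\sup_{u\le t}|Z(u)|$ integrable. By $\mathbf C_1$, $Z$ is therefore a submartingale and $Z(\cdot\wedge\tau_s^-)$ is a martingale.

Fix $\pi$ and $t$. List the opportunities and the regular orders together, in order of execution, as events at times $\sigma_1\le\sigma_2\le\cdots$, and put $\sigma_0:=0$. Let $Y_n$ and $\tilde A_n$ be the inventory and the cost when only the first $n$ events are executed, and let
\[
V_n:=\E_x\Big[\int_{[0,t\wedge\sigma_n]}e^{-qu}\diff\tilde A_n(u)+e^{-q(t\wedge\sigma_n)}w(Y_n(t\wedge\sigma_n))\Big].
\]
On $\{\sigma_n\le t\}$, restart $Z$ at time $\sigma_n$ from the level $Y_n(\sigma_n)$, and apply optional sampling at $t\wedge\sigma_{n+1}$, conditionally on $\mathcal F(\sigma_n)$. If $y$ is the level just before event $n+1$ is executed, then, according to the type of the event,
\[
w(y)\le K+\gamma\xi+w(y+\xi)\qquad\text{or}\qquad w(y)-\varphi_w(y)\le k1_{\{\eta>0\}}+w(y+\eta).
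\]
Hence $w(x)=V_0\le V_1\le\cdots$. For $\pi=\pi_\theta$, all these inequalities are equalities by $\mathbf C_1$--$\mathbf C_4$. Since $w\ge0$, Fatou's lemma then gives (2), and also $\tilde v_{\pi_\theta}\le w$ in (1).

It remains to show in (1) that $w(x)\le\tilde v_\pi(x)$ when the latter is finite. As $\varphi_w\ge0$, the process $e^{-qt}w(X(t))+\int_0^te^{-qu}F(X(u))\diff u$ is a submartingale. Therefore
\begin{equation}\label{def_U}
w(x)\le U(x):=\E_x\int_0^\infty e^{-qu}F(X(u))\diff u .
\end{equation}
Let $\rho:=t\wedge\sigma_n$. For $u\ge\rho$, the point $Y_n(\rho)+X(u)-X(\rho)$ lies between $X(u)$ and $Y^\pi(u)$. Since $F$ is convex and nonnegative, \eqref{def_U} yields
\[
\E_x\big[e^{-q\rho}w(Y_n(\rho))\big]\le\E_x\int_\rho^\infty e^{-qu}\big[F(X(u))+F(Y^\pi(u))\big]\diff u .
\]
This tends to zero as $n,t\to\infty$, and the claim follows from $w(x)\le V_n$.
\end{proof}

The next estimate will keep $d$ and $D$ bounded in our approximations.

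\begin{lemma}\label{lem_loc}
Suppose that $w$ satisfies the growth condition, $\mathbf C_1$ and $\mathbf C_2$. With $g:=q\inf w$,
\[
w(x)-\inf w\ge K-\E_x\int_0^\infty e^{-rt}\big(g+(q+r)K-F(X(t))\big)^+\diff t,\qquad x\in E.
\]
\end{lemma}

\begin{proof}
Let $h:=w-\inf w$, $\alpha:=q+r$ and $\tau:=\tau_s^-$. By $\mathbf C_1$, the process
\[
e^{-\alpha t}h(X(t))+\int_0^te^{-\alpha u}(H_w+\alpha h)(X(u))\diff u,
\]
stopped at $\tau$, is a martingale. We have $H_w+\alpha h=F-g+r(h-\varphi_w)\ge F-g$. Also, $h\ge K$ on $(-\infty,s]$ by $\mathbf C_2$. Letting $t\to\infty$,
\[
h(x)\ge\E_x\Big[\int_0^\tau e^{-\alpha u}(F(X(u))-g)\diff u+Ke^{-\alpha\tau}\Big]=K+\E_x\int_0^\tau e^{-\alpha u}(F(X(u))-g-\alpha K)\diff u,
\]
which implies the claim.
\end{proof}

\section{Analysis of the lattice model}\label{sec_lattice}

In this section, $E=\Z$, $q>0$, and $F\ge0$ is convex and Lipschitz with $F(x)\to\infty$ as $|x|\to\infty$. Write
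\[
\lambda_j:=\Pi\{j\},\qquad \Lambda:=\sum_j\lambda_j<\infty,\qquad \cL w(x):=\sum_j\lambda_j\big(w(x+j)-w(x)\big).
\]

\subsection{The optimality equation}
For $a,\beta\ge0$, define
\[
\cT_{a,\beta}w(x):=\inf_{y\ge x}\big[a1_{\{y>x\}}+\beta(y-x)+w(y)\big],\qquad \cR w(x):=K+\inf_{y\ge x}\big[\gamma(y-x)+w(y)\big].
\]
Then $\cT_{k,0}w=w-\varphi_w$ and $\cT_{K,\gamma}w=\min(w,\cR w)$. Following \cite{Scarf}, $w$ is \emph{$K$-convex} if
\[
w(y)\le tw(x)+(1-t)(w(z)+K)\quad\text{for all integers } x\le y<z,\text{ where } t=\frac{z-y}{z-x}.
\]

\begin{lemma}\label{lem_bell}
There is a Lipschitz, $K$-convex function $w$ such that $0\le w\le U$, $w(x)\to\infty$ as $x\to+\infty$, and
\begin{equation}\label{qvi}
\min\{\cL w+H_w,\ \cR w-w\}=0\quad\text{on }\Z .
\end{equation}
\end{lemma}

\begin{proof}
(i) We first check, by a variant of Scarf's argument, that $\cT_{a,\beta}$ preserves $K$-convexity when $a\le K$ and the infima are attained. Adding $\beta x$ to $w$, we may take $\beta=0$. Write $\cT:=\cT_{a,0}$. Let $x\le y<z$, and let $x'$ and $z'$ be minimizers for $\cT w(x)$ and $\cT w(z)$.

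If $x'>y$, then $\cT w(y)\le a+w(x')=\cT w(x)$ and $\cT w(y)\le a+w(z')\le\cT w(z)+K$, which is enough. If $x'\le y$, then $t':=(z'-y)/(z'-x')\ge t$ and $w(x')\le\cT w(x)\le w(z')+K$. Hence
\begin{align*}
\cT w(y)\le w(y)&\le t'w(x')+(1-t')(w(z')+K)\\
&\le tw(x')+(1-t)(w(z')+K)\le t\cT w(x)+(1-t)(\cT w(z)+K).
\end{align*}

(ii) Define
\[
\cG w:=\frac{F+\sum_j\lambda_jw(\cdot+j)+r\cT_{k,0}w}{q+r+\Lambda},\qquad w_0:=0,\qquad w_{n+1}:=\cT_{K,\gamma}\cG w_n .
\]
These operators are monotone, $\cG U\le U$, and $\cT_{a,\beta}$ does not increase Lipschitz constants. By induction, $0\le w_n\le w_{n+1}\le U$ and ${\rm Lip}(w_n)\le{\rm Lip}(F)/q$.

Both $\cG w_n(x)$ and $w_{n+1}(x)$ are at least $\inf_{y\ge x}F(y)/(q+r+\Lambda)$, which tends to infinity with $x$. At each $x$, all the infima can therefore be restricted to a finite set independent of $n$. By (i), each $w_n$ is $K$-convex. The limit $w$ inherits these properties and satisfies $w=\min(\cG w,\cR\cG w)$. As $\cR\cR=K+\cR$, it follows that $\cR w=\cR\cG w$. Thus $w=\min(\cG w,\cR w)$. This is \eqref{qvi}, because $(q+r+\Lambda)(\cG w-w)=\cL w+H_w$.
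\end{proof}

\subsection{Monotonicity of the marginal cost}
For this $w$, let $u:=\Delta w$, which is bounded, let $\varphi:=\varphi_w$, and let $\cS:=\{x:w(x)=\cR w(x)\}$.

\begin{lemma}\label{lem_facts}
The following hold for $x,y\in\Z$.
\begin{enumerate}
\item If $x\in\cS$, then $u(x)\le-\gamma$.
\item If $y+1\in\cS$, then $u(y)\ge-\gamma$, and $u(y')<-\gamma$ for some $y'>y$.
\item $\Delta\varphi(x)$ lies between $0$ and $u(x)$. It vanishes if $u\ge0$ on $[x,\infty)$.
\item If $u(x)>0$, then $qu(x)\le\cL u(x)+\Delta F(x)$.
\item If $y+1\notin\cS$, then $qu(y)\ge\cL u(y)+\Delta F(y)-r\Delta\varphi(y)$.
\item $|u(x)|\le\gamma+\E_x\int_0^\infty e^{-qt}|\Delta F(X(t))|\diff t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2): If $x\in\cS$, then $w(x)=K+\gamma(z-x)+w(z)$ for some $z>x$. Using $w\le\cR w$ at $x\pm1$ with the same $z$ gives $u(x)\le-\gamma\le u(x-1)$. The average of $u$ over $\{x,\dots,z-1\}$ is $-\gamma-K/(z-x)<-\gamma$.

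(3) Let $\underline w(x):=\inf_{y\ge x}w(y)$. Then $\Delta\underline w(x)=(\underline w(x+1)-w(x))^+\in[0,u(x)^+]$. So $\Delta(w-\underline w)(x)$ lies between $0$ and $u(x)$. The same holds for $\Delta\varphi(x)$, because $t\mapsto(t-k)^+$ is nondecreasing and $1$-Lipschitz. If $u\ge0$ on $[x,\infty)$, then $\varphi=0$ there.

(4) and (5): By \eqref{qvi}, $\cL w+H_w$ is nonnegative and vanishes off $\cS$. Its increment $\cL u+\Delta F-qu-r\Delta\varphi$ is thus nonnegative at $x$ if $x\notin\cS$, and nonpositive at $y$ if $y+1\notin\cS$. If $u(x)>0$, then $x\notin\cS$ by (1), and $\Delta\varphi(x)\ge0$ by (3).

(6) Let $\zeta$ be $u^+$ or $(-\gamma-u)^+$. Then $q\zeta\le\cL\zeta+|\Delta F|$. Indeed, this is clear where $\zeta=0$, and it follows from (2)--(5) where $\zeta>0$. Since $\zeta$ is bounded, Dynkin's formula gives the claim.
\end{proof}

The following lemma is the central step.

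\begin{lemma}\label{lem_key}
Suppose $(\mathbf M)$ holds. If $u(x)>0$, then $u(y)\ge u(x)$ for all $y\ge x$.
\end{lemma}

\begin{proof}
Let
\[
\omega:=\sup\{u(x)-u(y):x\le y,\ u(x)>0\}\in[0,\infty).
\]
Suppose $\omega>0$ and take $\varepsilon\in(0,\omega)$. Choose $x<y$ with $u(x)>0$ and $u(x)-u(y)>\omega-\varepsilon$. We may assume $y+1\notin\cS$. Otherwise, we replace $y$ by the point $y'$ of Lemma \ref{lem_facts}(2), for which $u(y')<-\gamma\le u(y)$ and hence $y'+1\notin\cS$.

(i) We have
\begin{equation}\label{pair}
u(x')-u(y')\le\omega\qquad\text{whenever } x'\le y'\text{ and } y'\ge x .
\end{equation}
If $u(x')>0$, this is the definition of $\omega$. Otherwise $u(x')-u(y')<u(x)-u(y')\le\omega$.

(ii) We claim that $\cL u(x)-\cL u(y)\le\Lambda\varepsilon$. For $j>0$, \eqref{pair} gives $u(x+j)-u(y+j)\le\omega$. For the negative jumps, fix $n\ge1$ and remove the common points from the sets $\{x-n,\dots,x-1\}$ and $\{y-n,\dots,y-1\}$. Equally many points, at most $n$, remain in each. Those of the first set are below $x$, and those of the second are at or above $x$. Pairing them and using \eqref{pair},
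\[
\sum_{j=1}^n\big[u(x-j)-u(y-j)\big]\le n\omega .
\]
Multiply by $\lambda_{-n}-\lambda_{-n-1}$, which is nonnegative by $(\mathbf M)$, and sum over $n$. This gives
\[
\sum_{j\ge1}\lambda_{-j}\big[u(x-j)-u(y-j)\big]\le\omega\sum_{j\ge1}\lambda_{-j}.
\]
Altogether, $\cL u(x)-\cL u(y)\le\Lambda\omega-\Lambda(u(x)-u(y))\le\Lambda\varepsilon$.

(iii) We claim that $\Delta\varphi(y)\le\varepsilon$. If $u(y)\le\varepsilon$, this follows from Lemma \ref{lem_facts}(3). Otherwise $u(z)\ge u(x)-\omega>u(y)-\varepsilon>0$ for all $z\ge y$, and so $\Delta\varphi(y)=0$.

Now subtract the inequality of Lemma \ref{lem_facts}(5) from that of Lemma \ref{lem_facts}(4). By convexity $\Delta F(x)\le\Delta F(y)$, so (ii) and (iii) give $q(\omega-\varepsilon)\le(\Lambda+r)\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\section{The selection of $s$, $S$, $d$ and $D$}\label{sec_select}

Condition $(\mathbf M)$ is in force in this section.

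\subsection{Existence in the lattice model}

\begin{lemma}\label{lem_lattice}
In the setting of Section \ref{sec_lattice}, there is $\theta$ such that $(w,\theta)$ is a solution for $(X,q,F)$. If $\gamma=0$, then $S=D$. If $F(x)+(q+r)\gamma x$ is nondecreasing, then $s=-\infty$.
\end{lemma}

\begin{proof}
Since $w(+\infty)=\infty$, Lemma \ref{lem_key} shows that $u>0$ on a right half-line. By Lemma \ref{lem_facts}(1), $s:=\sup\cS<\infty$, where $\sup\varnothing=-\infty$. Let $\psi(x):=w(x)+\gamma x$. If $s$ is finite, let $S$ be the largest minimizer of $\psi$ on $[s,\infty)$. Then $\psi(s)=K+\psi(S)$, so $S>s$. For $x<s$, the $K$-convexity of $\psi$ at $x<s<S$ gives $\psi(x)\ge K+\psi(S)$, and $w\le\cR w$ gives the reverse inequality. Hence $\cS=\Z\cap(-\infty,s]$ and $\mathbf C_2$ holds. Condition $\mathbf C_1$ follows from \eqref{qvi} and Dynkin's formula.

By Lemma \ref{lem_loc}, $\liminf_{|x|\to\infty}(w(x)-\inf w)\ge K>k$. We can thus define $D$ as the largest minimizer of $w$, and
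\[
d:=\max\{x\le D:w(x)>k+w(D)\}.
\]
As $u(D)>0$, Lemma \ref{lem_key} shows that $u$ is positive and nondecreasing on $[D,\infty)$. It also shows that $u\le0$ below $D$, since $u(x)>0$ with $x<D$ would give $w(x)<w(D)$. This proves $\mathbf C_3$ and $\mathbf C_4$. If $s$ is finite, the positivity of $u$ on $[D,\infty)$ gives $s<D$ and $S\le D$, with $S=D$ when $\gamma=0$. Moreover $w(s)\ge K+w(D)$, so $s\le d$.

Finally, suppose that $F(x)+(q+r)\gamma x$ is nondecreasing and that $s$ is finite. Write
\[
H_w(x)=\big[F(x)+(q+r)\gamma x\big]-(q+r)\psi(x)+r\cT_{k,0}w(x).
\]
For $x\le s$, we have $\cT_{k,0}w(x)\le k+w(D)\le k+\cT_{k,0}w(S)$, and so
\[
H_w(x)-H_w(S)\le rk-(q+r)K<0 .
\]
The Lipschitz function $\psi$ is constant on $(-\infty,s]$ and minimal at $S$. Therefore $\lim_{x\to-\infty}(\cL w(x)-\cL w(S))=-\cL\psi(S)\le0$. Since $(\cL w+H_w)(S)=0$, the function $\cL w+H_w$ is negative far to the left. This contradicts \eqref{qvi}.
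\end{proof}

\subsection{Convergence results}
By rescaling, the above definitions and results apply on any lattice $\delta\Z$. In the next two lemmas, $X_n$ is a L\'evy process on $E_n$, where either $E_n=E$ for all $n$, or $E=\R$ and $E_n=\delta_n\Z$ with $\delta_n\to0$. We write $X_n\to_mX$ if, under $\p_0$, $X_n(1)\to X(1)$ in law and $(\sup_{u\le t}|X_n(u)|^m)_n$ is uniformly integrable for each $t$. Both lemmas are proved in Appendix \ref{app_conv}.

\begin{lemma}\label{lem_stab}
Let $(w_n,\theta_n)$ be a solution for $(X_n,q_n,F_n)$. Suppose that, for some $m\ge1$:
\begin{enumerate}
\item $X_n\to_mX$, $q_n\to q$, and $F_n\to F$ locally uniformly, with $F$ bounded below;
\item $w_n+|F_n|\le B(1+|x|^m)$, and the $w_n$ are uniformly Lipschitz on each bounded interval;
\item $(d_n)$ and $(D_n)$ are bounded.
\end{enumerate}
Then there is a solution $(w,\theta)$ for $(X,q,F)$ such that, along a subsequence, $w_n\to w$ locally uniformly and $s_n\to s$. If $S_n=D_n$ for all $n$, then $S=D$.
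\end{lemma}

\begin{lemma}\label{lem_approx}
If $E=\R$ and $\E|X(1)|^p<\infty$, there are L\'evy processes $X_n$ on lattices $\delta_n\Z$, with $\delta_n\le1/n$, that satisfy the lattice form of $(\mathbf M)$ and $X_n\to_pX$.
\end{lemma}

\begin{proposition}\label{prop_exist}
Let Assumption \ref{ass} hold and let $F$ be as in \eqref{def_F}. There is a solution $(w,\theta)$ for $(X,q,F)$ such that $S=D$ if $\gamma=0$, and $s=-\infty$ if $F(x)+(q+r)\gamma x$ is nondecreasing.
\end{proposition}

\begin{proof}
Take $X_n$ from Lemma \ref{lem_approx} if $E=\R$, and $X_n=X$ if $E=\Z$. Let $F_n$ equal $F$ on $[-n,n]$, extended affinely with the slopes $F'((-n)+)$ and $F'(n-)$. For a large $n_0$ and all $n\ge n_0$, the function $F_n$ is convex and Lipschitz, $0\le F_{n_0}\le F_n\le F$, and $F_{n_0}(\pm\infty)=\infty$. By convexity and the growth of $F$, the slopes of $F_n$ are bounded by $B(1+|x|^{p-1})$. If $F(x)+(q+r)\gamma x$ is nondecreasing, so is $F_n(x)+(q+r)\gamma x$.

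Let $(w_n,\theta_n)$ be the solution for $(X_n,q,F_n)$ from Lemma \ref{lem_lattice}. Lemmas \ref{lem_bell} and \ref{lem_facts}(6) give hypothesis (2) of Lemma \ref{lem_stab} with $m=p$. In particular, $q\inf w_n$ is bounded. Since $F_n\ge F_{n_0}$ and $(X_n(t))_n$ is tight for each $t$, the integral in Lemma \ref{lem_loc} tends to zero as $|x|\to\infty$, uniformly in $n$. So there is $R$, independent of $n$, such that $w_n(x)>k+\inf w_n$ for all $x\in E_n$ with $|x|\ge R$. By $\mathbf C_3$ and $\mathbf C_4$, we get $-R-1\le d_n\le D_n\le R$. Lemma \ref{lem_stab} now applies.
\end{proof}

\section{Optimality of the can-order policies}\label{sec_opt}

\subsection{The discounted cost}
Proposition \ref{prop_exist}, Lemma \ref{lem_ver}(1) and \eqref{reduction} prove our first main result.

\begin{theorem}\label{thm_disc}
Under $(\mathbf M)$ and Assumption \ref{ass}, the can-order policy $\pi_\theta$ of Proposition \ref{prop_exist} is optimal. If $c=C$, then $S=D$.
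\end{theorem}

Whether regular orders are used at all does not depend on the fixed costs. The threshold below is the one that appears in \cite{PYZ} for the model without them.

\begin{proposition}\label{prop_pure}
In Theorem \ref{thm_disc}, $s=-\infty$ if and only if $-f'(-\infty)\le qC+r(C-c)$.
\end{proposition}

\begin{proof}
The inequality says that $F(x)+(q+r)\gamma x$ is nondecreasing, so it implies $s=-\infty$. Conversely, let $s=-\infty$. Then $M$ is a martingale, and Jensen's inequality gives
\[
w(x)=\E_x\int_0^\infty e^{-(q+r)t}\big(F+r(w-\varphi_w)\big)(X(t))\diff t\ge\frac1{q+r}F\Big(x+\frac\mu{q+r}\Big).
\]
By $\mathbf C_2$, $w(x)\le K+\gamma|x|+w(0)$ for $x<0$. Hence $-F'(-\infty)\le(q+r)\gamma$.
\end{proof}

\subsection{The average cost}
We use the classical vanishing discount method (cf.\ \cite{Igl}) under the following assumption.

\begin{assump}\label{ass_avg}
The function $f$ is convex, $f(\pm\infty)=\infty$, and $\mu<0$. For some $p\ge1$, we have $f(x)=O(|x|^p)$ and $\E|X(1)|^{p+1}<\infty$.
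\end{assump}

For $R>0$, let $\rho_R$ be the first $T_i$ with $X(T_i)\le-R$. The next bound is proved in Appendix \ref{app_mom}.

\begin{lemma}\label{lem_mom}
Under Assumption \ref{ass_avg}, $\E_x\int_0^{\rho_R}(1+|X(t)|)^p\diff t\le B(1+|x|)^{p+1}$, where $B$ may depend on $R$.
\end{lemma}

\begin{theorem}\label{thm_avg}
Under $(\mathbf M)$ and Assumption \ref{ass_avg}, some can-order policy is average optimal, with $S=D$ if $c=C$. Its average cost does not depend on the initial level.
\end{theorem}

\begin{proof}
We may assume $\min f=0$. For small $q>0$, Assumption \ref{ass} holds. Write $F_q$ and $b_q$ for the quantities in \eqref{def_F}. Then $F_q(x)\to\infty$ as $|x|\to\infty$, uniformly in small $q$. Also, $b_q\to0$ and $F_q\to f$ locally uniformly as $q\downarrow0$. Let $(w_q,\theta_q)$ be the solution from Proposition \ref{prop_exist}, so that $w_q=\inf_\pi\tilde v_\pi$. Put
\[
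g_q:=qw_q(D_q),\qquad h_q:=w_q-w_q(D_q).
\]
Then $(h_q,\theta_q)$ is a solution for $(X,q,F_q-g_q)$. We check the hypotheses of Lemma \ref{lem_stab} with $m=p+1$.

(i) Starting from $0$, one may wait until $\rho_1$, order up to $0$, and continue optimally. Since $\E e^{-q\rho_1}\le r/(q+r)$, Lemma \ref{lem_mom} gives $w_q(0)\le B+rw_q(0)/(q+r)$. Hence $0\le g_q\le qw_q(0)\le B$. By Lemma \ref{lem_loc}, there is $R$, independent of $q$, with $-R<d_q\le D_q<R$.

(ii) Starting from $x$, one may wait until $\rho_R$, order up to $D_q$, and continue optimally. Hence
\[
0\le h_q(x)\le k+\E_x\int_0^{\rho_R}F_q(X(t))\diff t\le B(1+|x|)^{p+1}.
\]

(iii) Let $x<y$ lie in a bounded interval. Starting from $y$, the policy $\pi_{\theta_q}$ places its first order no later than $\rho_R$. Starting from $x$, with the same increments of $X$, one may wait for that moment and place an order of the same type up to the same level. The two systems then coincide. Thus
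\[
h_q(x)-h_q(y)\le\gamma(y-x)+\E_y\int_0^{\rho_R}\big|F_q(X(t)+x-y)-F_q(X(t))\big|\diff t\le B(y-x).
\]
In the other direction, $\mathbf C_3$ and (ii) give $h_q(y)-h_q(x)\le(y-x)h_q(y+1)\le B(y-x)$.

By Lemma \ref{lem_stab}, along some sequence $q\downarrow0$ we have $g_q\to g$ and $h_q\to h$, where $(h,\theta)$ is a solution for $(X,0,f-g)$. Lemma \ref{lem_ver}(2) gives
\[
\E_xA^{\pi_\theta}(t)\le h(x)+gt+c\,\E_xL^{\pi_\theta}(t).
\]
No order raises the inventory above $D$, so $L^{\pi_\theta}(t)\le(D-\inf_{u\le t}X(u))^+$. By Doob's inequality, the mean of this bound is at most $-\mu t+O(\sqrt t)$. Therefore $J_{\pi_\theta}(x)\le g-c\mu$.

For any $\pi$, we have $qv_\pi(x)=q^2\int_0^\infty e^{-qt}\E_xA^\pi(t)\diff t$. Using \eqref{reduction} along the chosen sequence,
\[
J_\pi(x)\ge\limsup_{q\downarrow0}qv_\pi(x)\ge\lim\big(g_q+qh_q(x)-qcx+b_q-c\mu\big)=g-c\mu .\qedhere
\]
\end{proof}

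\section{Non-optimality of the can-order policies}\label{sec_nec}

Now let $X$ be any $E$-valued L\'evy process with finite mean. Fix $r,K>0$ and take $c=C=0$. Let $P>0$, and let $f_0$ be nondecreasing and Lipschitz, with $f_0=0$ on $(-\infty,0]$ and $f_0(+\infty)=\infty$. We consider the costs
\begin{equation}\label{family}
f(x)=f_0(x)+qPx^-,\qquad k=\kappa/q,
\end{equation}
for large $q$. Define
\[
\chi(x):=\min(K,Px^-),\qquad \Psi_0(x):=\int\chi(x+z)\Pi(\diff z),\qquad \Psi:=f_0+\Psi_0 .
\]
The function $\Psi_0$ is finite, continuous and nonincreasing on $E_+$, and it vanishes at infinity.

\begin{lemma}\label{lem_asym}
Fix $\kappa>0$. Suppose that, along a sequence $q\to\infty$, a can-order policy is optimal for \eqref{family}, with cost $v_q$. Then $qv_q\to\Psi$ uniformly on compact subsets of $E_+$. Moreover, its level $s$ is eventually below any given point of $E_+$.
\end{lemma}

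\begin{proof}
(i) We first show that there are constants $\varepsilon_q\to0$ such that
\begin{equation}\label{zero_order}
|v_q-\chi|\le f_0/q+\varepsilon_q\quad\text{on }E .
\end{equation}
Never ordering costs at most $f_0(x)/q+Px^-+o(1)$, uniformly in $x$. For $x<0$, ordering up to $0$ at once and never again costs $K+o(1)$. This gives the upper bound.

For the lower bound, let $t_q:=q^{-1/2}$ and $W:=\sup_{u\le t_q}|X(u)-X(0)|$. On $\{T_1>t_q\}$, the discounted cost of any policy is at least
\[
P(x^--W)(1-e^{-q(\tau_1\wedge t_q)})+Ke^{-q\tau_1}1_{\{\tau_1\le t_q\}}\ge\chi(x)(1-e^{-qt_q})-PW .
\]
Since $\p(T_1>t_q)\to1$ and $\E W\to0$, \eqref{zero_order} follows. In particular $v_q\to0$ on $E_+$. As $v_q\ge K$ on $(-\infty,s]$, this proves the assertion on $s$.

(ii) Let $I\subset E_+$ be compact. Put $\delta:=\frac12\min I$ if $E=\R$, and $\delta:=\frac12$ if $E=\Z$. Let $\rho:=\inf\{t:|X(t)-X(0)|\ge\delta\}$ and
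\[
Q_\alpha(x):=\E_x\Big[\int_0^\rho e^{-\alpha t}f_0(X(t))\diff t+e^{-\alpha\rho}v_q(X(\rho))\Big],
\]
where the second term is zero if $\rho=\infty$. For $x\in I$ and large $q$,
\[
Q_{q+r}(x)\le v_q(x)\le Q_q(x).
\]
The upper bound is the cost of doing nothing before $\rho$ and continuing optimally. For the lower bound, note that the can-order policy places no order before $\rho\wedge T_1$. We keep its costs up to that time, and its later costs only on $\{\rho<T_1\}$.

Let $\alpha\in\{q,q+r\}$. Dynkin's formula, applied to a nonnegative $C^2$ function that vanishes at $0$ and equals $1$ off $(-\delta,\delta)$, shows that $\E e^{-\alpha\rho}\le B/q$. By \eqref{zero_order}, replacing $v_q$ with $\chi$ changes $qQ_\alpha(x)$ by at most $\E_x[e^{-\alpha\rho}f_0(X(\rho))]+B\varepsilon_q$. This tends to zero uniformly on $I$, because $\rho>0$ a.s.\ and $\E\sup_te^{-t}|X(t)|<\infty$. Finally, $X(\rho)$ can be negative only after a jump, so the compensation formula gives
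\[
\E_x\big[e^{-\alpha\rho}\chi(X(\rho))\big]=\E_x\int_0^\rho e^{-\alpha t}\Psi_0(X(t))\diff t .
\]
Hence $qQ_\alpha(x)=q\,\E_x\int_0^\rho e^{-\alpha t}\Psi(X(t))\diff t+o(1)\to\Psi(x)$ uniformly on $I$.
\end{proof}

\begin{lemma}\label{lem_bump}
Suppose that $\Psi(x_2)>\max(\Psi(x_1),\Psi(x_3))$ for some $x_1<x_2<x_3$ in $E_+$. Then there is $\kappa>0$ such that, for all large $q$, no can-order policy is optimal for \eqref{family}.
\end{lemma}

\begin{proof}
We may assume that $x_1$ minimizes $\Psi$ on $[x_1,x_2]$ and that $x_3$ minimizes it on $[x_2,\infty)$. The continuous function $\Gamma(x):=\Psi(x)-\inf_{y\ge x}\Psi(y)$ satisfies
\[
\Gamma(x_1)=(\Psi(x_1)-\Psi(x_3))^+<\Psi(x_2)-\Psi(x_3).
\]
Choose $\kappa$ strictly between the two sides. Take disjoint compact intervals $I_1,I_2$ of $E_+$, to the left of $x_3$, that are neighborhoods of $x_1,x_2$ in $E$ and satisfy $\Gamma<\kappa$ on $I_1$ and $\Psi-\Psi(x_3)>\kappa$ on $I_2$. For $E=\Z$, take singletons.

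Suppose that a can-order policy is optimal along a sequence $q\to\infty$. Since $Y^\pi\ge X$ and $f\ge f_0$, we have $qv_q\ge f_0-o(1)$ uniformly on $E$. Together with Lemma \ref{lem_asym}, this shows that, for large $q$, we have $s<\min I_1$ and
\[
v_q(x)<k+\inf_{y\ge x}v_q(y)\ \text{ on }I_1,\qquad v_q(x)>k+v_q(x_3)\ \text{ on }I_2 .
\]
Starting from $x_i$, the process $X$ stays in $I_i$ during $[0,T_1]$ with positive probability. If $d>\max I_1$, then, starting from $x_1$, the policy orders at $T_1$ on this event. Skipping that order lowers the cost strictly. Otherwise $d<\min I_2$. Then, starting from $x_2$, the policy does not order at $T_1$ on this event, and ordering up to $x_3$ lowers the cost strictly. Both cases contradict optimality.
\end{proof}

\begin{theorem}\label{thm_nec}
Let $r,K>0$ and $c=C=0$.
\begin{enumerate}
\item If $(\mathbf M)$ fails, there are $q,h_+,h_->0$ and $k\in(0,K)$ such that no can-order policy is optimal for $f(x)=h_+x^++h_-x^-$.
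\item If $\overline\Pi(y)>0$ for some $y>0$ in $E$, there are $q>0$, $k\in(0,K)$ and a quasi-convex Lipschitz $f$ with $f(\pm\infty)=\infty$ such that no can-order policy is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As $P\to\infty$, $\Psi_0\to K\overline\Pi$ pointwise. So $\Psi_0$ is not convex on $E_+$ for some $P$. There are then $x_1<x_2<x_3$ such that its chord slopes $a_1$ on $[x_1,x_2]$ and $a_2$ on $[x_2,x_3]$ satisfy $0\ge a_1>a_2$. Take $h_+\in(-a_1,-a_2)$ and $f_0(x)=h_+x^+$, and apply Lemma \ref{lem_bump}.

(2) Take any $P>0$, let $x_2:=y$, and choose $x_1<x_2$ in $E_+$. Since $\Psi_0(x_2)>0$, there is $x_3>x_2$ with $\Psi_0(x_3)<\Psi_0(x_2)$. Choose $f_0$ with $f_0(x_1)=0$ and $f_0(x_2)=f_0(x_3)>\Psi_0(x_1)$, and apply Lemma \ref{lem_bump}.
\end{proof}

Theorems \ref{thm_disc} and \ref{thm_nec}(1) together give the characterization.

\begin{corollary}
Let $X$ be an $E$-valued L\'evy process with finite mean. A can-order policy is optimal for every choice of $q,r,k,K,c,C$ and $f$ satisfying Assumption \ref{ass} if and only if $(\mathbf M)$ holds.
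\end{corollary}

\section{A numerical example}\label{sec_example}

We finish with a counterexample for integer compound Poisson demand and the average cost, which is the setting of \cite{FGT}. All values are exact. Let $E=\Z$, let $\Pi\{-1\}=1$ and $\Pi\{-2\}=3$, with no other jumps, and let
\[
r=1,\qquad K=13,\qquad k=2,\qquad c=C=0,\qquad f(x)=21x^++60x^- .
\]
Let $\hat\pi$ place a regular order up to $2$ whenever the inventory is negative. At an opportunity, it orders up to $2$ from level $1$, and orders nothing at any other level. In particular, it declines the opportunity at level $0$.

\begin{proposition}
We have $J_{\hat\pi}\equiv48$, whereas $J_{\pi_\theta}(x)>48$ for every can-order policy and every $x$.
\end{proposition}

\begin{proof}
Put $w=13$ on $(-\infty,-1]$, $w(0)=1$, $w(1)=3$, $w(2)=0$, and
\[
4w(x)=21x-48+w(x-1)+3w(x-2),\qquad x\ge3 .
\]
Then $w(3)=6$, $w(4)=21/2$, and by induction $w$ increases on $[2,\infty)$. Thus $\varphi_w$ equals $11$ at negative levels, $1$ at level $1$, and $0$ elsewhere. Substitution shows that
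\[
\ell(x):=\cL w(x)+f(x)-48-\varphi_w(x)=\begin{cases}0,&x\ge0,\\60|x|-59,&x<0.\end{cases}
\]
Under $\hat\pi$ or $\pi_\theta$, the inventory is a Markov chain that is bounded above, so $w$ is bounded along it. By Dynkin's formula, the average cost is $48$ plus the long-run expected rate of the following nonnegative losses.
\begin{enumerate}
\item The loss $\ell(x)$ per unit time spent at $x$. It is positive for $x<0$.
\item The loss $13+w(y)-w(x)$ for a regular order from $x$ to $y$. It vanishes only if $x<0$ and $y=2$.
\item The loss $2\cdot1_{\{y>x\}}+w(y)-w(x)+\varphi_w(x)$ for a move from $x$ to $y\ge x$ at an opportunity. It is at least $1$ if an order is placed at level $0$, or if none is placed at level $1$.
\end{enumerate}
The policy $\hat\pi$ incurs no loss. Under $\pi_\theta$, the chain enters a positive recurrent class that contains every level in $(s,S]$. If $s\le-2$, the first loss has a positive rate. If $s\ge0$, or if $s=-1$ and $S\ne2$, the second does. If $(s,S)=(-1,2)$, the third does: at level $0$ when $d\ge0$, and at level $1$ when $d=-1$.
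\end{proof}

For instance, with $s=-1$ and $S=D=2$, the choices $d=-1,0,1$ have average costs $48+\frac4{33}$, $48+\frac9{19}$ and $48+\frac8{23}$. A single unit in stock incurs holding cost but usually fails to cover the next batch, so level $1$ is worse than level $0$. If the two demand rates are exchanged, $(\mathbf M)$ holds and Theorem \ref{thm_avg} applies.

\appendix

\section{Proofs of Lemmas \ref{lem_stab} and \ref{lem_approx}}\label{app_conv}

\subsection{Proof of Lemma \ref{lem_stab}}
By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $w_n\to w$ locally uniformly, $d_n\to d$, $D_n\to D$ and $s_n\to s\in[-\infty,d]$. If $s$ is finite, we may also assume $S_n\to S\in[s,D]$. Otherwise we put $S=D$. The growth bound and $\mathbf C_2$--$\mathbf C_4$ pass to the limit. The equality in $\mathbf C_2$ forces $S>s$, as $K>0$. By $\mathbf C_3$,
\[
\varphi_{w_n}(x)=\big(w_n(x\wedge D_n)-w_n(D_n)-k\big)^+,\qquad x\in E_n,
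\]
and similarly for $w$. Thus, with $H_n:=F_n-q_nw_n-r\varphi_{w_n}$, we have $H_n(x_n)\to H_w(x)$ whenever $E_n\ni x_n\to x$.

To prove $\mathbf C_1$, fix $x\in E$ and $E_n\ni x_n\to x$. We use Skorohod's theorem \cite[Theorem 15.17]{Kal}: L\'evy processes that converge in law at time one have copies that converge in probability, uniformly on bounded time intervals. Start these copies at $x_n$ and $x$, and pass to a subsequence that converges almost surely. The corresponding processes $M_n$ then converge to $M$ locally uniformly, and $(\sup_{u\le t}|M_n(u)|)_n$ is uniformly integrable. Hence $\E_xM(t)\ge w(x)$ for all $x$ and $t$. By the Markov property, $M$ is a submartingale.

It remains to show that $\E_xM(t\wedge\tau_s^-)=w(x)$, and we may assume $x>s$. Call a real level \emph{exceptional} for a path if it equals $X(u)$ or $X(u-)$ at a jump time $u$, or if the running infimum stays at that level for a positive time. Each path has countably many exceptional levels. By Fubini's theorem, Lebesgue-almost every $y\in(s,x)$ is almost surely not exceptional.

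For such $y$, the running infimum of $X$ is strictly above $y$ before $\tau_y^-$ and strictly below $y$ afterwards. So the corresponding passage times $\tau_{y,n}^-$ of $X_n$ converge to $\tau_y^-$. If $X$ jumps at $\tau_y^-$, it jumps from strictly above $y$ to strictly below $y$, and then $\tau_{y,n}^-=\tau_y^-$ for large $n$. As $X$ is almost surely continuous at $t$, it follows that $M_n(t\wedge\tau_{y,n}^-)\to M(t\wedge\tau_y^-)$ almost surely. Since $s_n<y$ for large $n$, we obtain $\E_xM(t\wedge\tau_y^-)=w(x)$.

Now let $y\downarrow s$ through such levels. By quasi-left-continuity, $\tau_y^-\uparrow\tau_s^-$ and $X(t\wedge\tau_y^-)\to X(t\wedge\tau_s^-)$ almost surely. Dominated convergence completes the proof.\qed

\subsection{Proof of Lemma \ref{lem_approx}}
Let $\varpi$ be the nonincreasing density of the demand jumps. Obtain a finite measure $\Pi_n$ from $\Pi$ by replacing $\varpi$ with $\varpi\wedge n$ and deleting the positive jumps smaller than $1/n$. Let $X_n'$ have L\'evy measure $\Pi_n$, and the same mean and Gaussian variance $\sigma^2$ as $X$. Since $\Pi_n\uparrow\Pi$, the L\'evy--Khintchine formula gives $X_n'(1)\to X(1)$ in law.

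The process $X_n'$ is a compound Poisson process plus a Brownian motion with some drift $a_n$. Round each jump away from zero to a multiple of $\delta$. Replace the Brownian motion and its drift by jumps $\pm\delta$ at rates $\sigma^2/(2\delta^2)+a_n^\pm/\delta$. The rate of the jump $-j\delta$ is then $\int_{(j-1)\delta}^{j\delta}(\varpi(y)\wedge n)\diff y$, plus a nonnegative term when $j=1$. This is nonincreasing in $j$.

As $\delta\downarrow0$, the resulting process converges in law to $X_n'$ at time one. Let $X_n$ be this process for some $\delta_n\le1/n$, chosen so small that $X_n(1)\to X(1)$ in law and $\delta_n(|a_n|+\Pi_n(\R))\le1$.

Separate from $X_n$ the jumps whose size before rounding exceeds one. Their total variation on $[0,t]$ is stochastically dominated by twice that of the jumps of $X$ exceeding one, which has a finite $p$th moment. The remainder is a L\'evy process with jumps bounded by $2$, and with mean and variance bounded in $n$. All moments of its maximal modulus on $[0,t]$ are thus bounded in $n$. This gives the uniform integrability.\qed

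\section{Proof of Lemma \ref{lem_mom}}\label{app_mom}

Put $T_0:=0$. The sequence $Z_i:=X(T_i)$ is a random walk whose step $\zeta$ has mean $\mu/r<0$ and a finite moment of order $p+1$. By dominated convergence,
\[
y^{-p}\,\E\big[((y+\zeta)^+)^{p+1}-y^{p+1}\big]\to(p+1)\mu/r\qquad\text{as }y\to\infty .
\]
So there are $\varepsilon>0$ and $y_0\ge1$ such that the expectation is at most $-\varepsilon y^p$ for $y\ge y_0$. Let $a:=R+y_0$ and $\nu:=\min\{i\ge1:Z_i\le-R\}$. Summing this drift inequality,
\[
\varepsilon\,\E_x\sum_{1\le i<\nu}(Z_i+a)^p\le\E_x((Z_1+a)^+)^{p+1}\le B(1+|x|)^{p+1}.
\]
For $1\le i<\nu$, we have $1+|Z_i|\le B(Z_i+a)$. Moreover, for every $i\ge0$,
\[
\E_x\Big[\int_{T_i}^{T_{i+1}}(1+|X(t)|)^p\diff t\,\Big|\,\mathcal F(T_i)\Big]\le B(1+|Z_i|)^p .
\]
Summing over $0\le i<\nu$ proves the lemma, since $\rho_R=T_\nu$.\qed

\end{document}
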